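# Short proofs of Holmes's theorems on the double ramification cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holmes extended the double ramification cycle to $\overline{\mathcal M}_{g,n}$ by resolving the Abel–Jacobi map, and identified the untwisted cycle with that of Li and Graber–Vakil. We give short proofs of these theorems. Any birational model on which the Abel–Jacobi map becomes a proper morphism computes the cycle. We exhibit three such models: a graph closure, a stack of rubber maps, and a monomial blow-up depending on a single integer. We use no resolution of singularities, no logarithmic moduli spaces and no virtual pushforward formula.

## 1. Introduction

### The statements

We work over $\mathbb Z$ or over a field. Fix $g,n$ with $2g-2+n>0$, and integers $k,a_1,\dots,a_n$ with $\sum a_i=k(2g-2)$. Put $B=\overline{\mathcal M}_{g,n}$ and $M=\mathcal M_{g,n}$.

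Let $C\to B$ be the universal curve, with markings $p_i$. Let $J=\operatorname{Pic}^0_{C/B}$ parametrise line bundles of multidegree zero, and let $z\colon B\to J$ be the zero section. The line bundle
$$L=\omega^{\otimes k}\Big(-\sum a_ip_i\Big)$$
defines a section $\sigma\colon M\to J$. Let $S\subset J$ be the reduced closure of $\sigma(M)$.

A *modification* is a proper birational morphism $\pi\colon X\to B$ from a normal integral Deligne–Mumford stack. Any two modifications are dominated by a third, the normalised main component of their fibre product. Let $X^\circ\subset X$ be the largest open substack on which $\sigma$ extends to a $B$-morphism $\sigma_X\colon X^\circ\to J$. Put
$$\mathrm{DRL}_X=\sigma_X^{-1}(z),\qquad \mathrm{DRC}_X=z^![X^\circ]\in \mathrm{CH}_*(\mathrm{DRL}_X).$$
By commutativity of Gysin maps [F, Theorem 6.4], $\mathrm{DRC}_X$ is the refined intersection of the two sections of $X^\circ\times_BJ$, which is Holmes's definition.

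**Theorem A** (Holmes [H, Theorems 1.1–1.3]). *There is a modification $X_0$ such that, for every modification $X$ dominating $X_0$:*

*(a) $\mathrm{DRL}_X\to B$ is proper;*

*(b) $\pi_*\mathrm{DRC}_X=z^![S]$.*

*Thus the modifications with proper $\mathrm{DRL}_X$ are cofinal, and the net $\pi_*\mathrm{DRC}_X$ is eventually constant. Moreover:*

*(c) if $k=0$, then $z^![S]$ is the double ramification cycle of Li and Graber–Vakil.*

Part (c) is over $\mathbb C$, or any algebraically closed field of characteristic zero, which is where [Li, GV] define their class. Chow groups have rational coefficients. For representable modifications, (b) holds with integer coefficients by the same proof.

Holmes also obtains structural information, which we reprove as well. Call a stack over $B$ *toroidal* if étale locally it is pulled back, via equations for the boundary branches, from a birational toric morphism to $\mathbb A^r$. Such a stack is log étale over $B$ and locally desingularisable.

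**Theorem B** (cf. [H, §§3, 4, 6]).

*(a) The modification $X_0$ can be chosen toroidal.*

*(b) The normalisation $M^\lozenge$ of $S$ is toroidal, and it is the universal resolution of $\sigma$. That is, let $T\to B$ be a morphism from a normal stack in which the preimage of $M$ is dense. Then $\sigma$ extends to $T$ if and only if $T\to B$ lifts to $M^\lozenge$, and the lift is unique.*

Holmes assumes in addition that $T$ is locally desingularisable.

### Previous proofs

Holmes glues $M^\lozenge$ from toric charts, after proving that certain cones form a finite fan. He proves the universal property using desingularisation and results on Néron models. He proves properness by following gluing parameters along traits in the boundary, and he compactifies by completing the fans compatibly. For (c) he uses the universal property and Costello's pushforward formula. That formula was later found to need a properness hypothesis [HW].

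The simplest earlier proof of (a) and (b) that I know is in characteristic zero [H, §§5.1, 6]. It identifies the universal object with the normalisation of $S$ by Hironaka's theorem, and compactifies it by a theorem of Rydh. Holmes notes that this route is blocked in general by the lack of resolution of singularities. The formula $z^![S]$ appears, in characteristic zero, in [H] and [HKP].

Marcus and Wise [MW20] construct logarithmic moduli stacks with proper Abel–Jacobi maps and compare them with rubber maps. Their definition is compared with the closure definition in [BHPSS]. Explicit resolutions using stability conditions and compactified Jacobians are given in [AP, HMPPS].

### What is new

The contribution is the proofs. Sections 2 and 3 prove all of Theorem A, and Sections 4 and 5 prove Theorem B.

* Section 2 removes the universal object from the closure argument of [H, HKP]. Resolution of singularities then plays no role, and a few lines prove (a) and (b) over $\mathbb Z$.
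* Section 3 proves (c) by the same lemma. The properness it needs is a base change of the properness of Li's moduli spaces.
* Section 4 shows that one may take for $X_0$ the blow-up that makes all boundary monomials with bounded exponents comparable. This gives a second proof of (a) and (b). Only traits with smooth generic fibre occur, and there are no fans to complete.

The idea that properness of the Abel–Jacobi map is the key point comes from [HKP, MW20]. Other borrowed ideas are credited where they occur. No result of [H] is used.

### Standard inputs

**(J)** The morphism $J\to B$ is smooth and separated, and it carries a canonical relatively ample line bundle (Deligne; see [BLR, §9.4, Theorem 1]).

**(I)** Refined Gysin maps commute with proper pushforward [F, Theorem 6.2 and §20.1]. See [V, Theorem 3.12] for stacks and [EG] for integer coefficients.

For (c) we also use two foundational facts about rubber maps, stated in Section 3.

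## 2. Proof of Theorem A(a) and (b)

**Lemma 1.** *Let $\alpha\colon Y\to J$ be a proper morphism of Deligne–Mumford stacks that maps a dense open substack of $Y$ isomorphically onto a dense open substack of $\sigma(M)$. Then $\alpha^{-1}(z)\to B$ is proper, and it pushes $z^![Y]$ forward to $z^![S]$.*

*Proof.* The map $\alpha^{-1}(z)\to B$ is the base change of $\alpha$ along $z$. We have $\alpha_*[Y]=[S]$, so (I) gives the second claim. ∎

Call a modification $X$ *good* if, on some non-empty open $Y\subset X$, the map $\sigma$ extends to a proper morphism $Y\to J$.

**Lemma 2.** *A good modification satisfies (a) and (b), and every modification dominating it is good.*

*Proof.* Since $Y\to J$ is proper and $X^\circ\to J$ is separated, the open immersion $Y\subset X^\circ$ is proper. As $X^\circ$ is irreducible, $Y=X^\circ$. Lemma 1 now gives (a) and (b). If $X'$ dominates $X$, then the preimage of $Y$ in $X'$ is proper over $Y$, hence over $J$. ∎

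It remains to find one good modification. By (J), the morphism $J\to B$ is quasi-projective, so $J$ is open in some $\overline J$ that is projective over $B$. Let $X_0$ be the normalisation of the closure of $\sigma(M)$ in $\overline J$. It is a modification, and the preimage of $J$ in $X_0$ is open in $X_0$ and finite over $J$. So $X_0$ is good, and (a) and (b) follow. ∎

## 3. Proof of Theorem A(c)

In this section $k=0$ and we work over $\mathbb C$.

### Rubber maps

A *chain* over a scheme $T$ is a family $P\to T$ of chains of projective lines, with sections $0$ and $\infty$ at the two ends. It has a canonical $\mathbb G_m$-action, of weight one on the tangent line $T_0P$ [ACFW]. A line bundle $F$ on a $T$-scheme therefore gives a bundle of chains $P(F)=F^\times\times^{\mathbb G_m}P$ over that scheme. For $P=\mathbb P^1$ this is the projective completion of $F$.

Let $F$ be a line bundle on a prestable $n$-pointed curve $C'/T$ of genus $g$. A *rubber section* of $F$ is a chain $P/T$ together with a predeformable section $f$ of $P(F)\to C'$ such that
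$$f^*(0)=\sum_{a_i<0}|a_i|\,p_i,\qquad f^*(\infty)=\sum_{a_i>0}a_i\,p_i .$$
Predeformability [GV, §§2.2–2.3] says that only nodes map to nodes of $P$, and that there, in étale local coordinates, $f$ has the form $u=\text{unit}\cdot x^\mu$, $u'=\text{unit}\cdot y^\mu$. The integer $\mu$ is the *contact order*.

We need three stacks. In each, objects are required to have finite automorphism groups.

* $R$ parametrises curves $C'$ with a rubber section of $\mathcal O_{C'}$. The Li–Graber–Vakil cycle is the pushforward of $[R]^{\rm vir}$ to $B$.
* Let $V$ be a smooth projective variety with a line bundle $H$ and a curve class $\beta$. Then $R_V$ parametrises maps $\psi\colon C'\to V$ of class $\beta$ with a rubber section of $\psi^*H$. This is the usual stack of stable maps to the non-rigid target $\mathbb P(H\oplus\mathcal O)$.
* $W$ parametrises curves $C'$ with a line bundle $F$ of multidegree zero, a rubber section $(P,f)$ of $F$, and a trivialisation of $T_0P$. The pair $(F,f)$ is the same as a map $C'\to[P/\mathbb G_m]$. So $W$ is the stack $\overline M(\mathscr P)$ of stable maps to expansions of $\mathscr P=[\mathbb P^1/\mathbb G_m]$ from [MW13, §3.1].

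A line bundle of multidegree zero descends to the stabilisation of $C'$. Hence $F$ defines a morphism $\alpha\colon W\to J$. We use the following facts.

**(R1)** $R_V$ is a proper Deligne–Mumford stack. This is Li's theorem [Li] in its non-rigid form; see [GV, §2.4] and [JPPZ].

**(R2)** $W$ is a Deligne–Mumford stack locally of finite type, $R=\alpha^{-1}(z)$, and $[R]^{\rm vir}=z^![W]$. See [CMW, Proposition 3.5 and Corollary 4.10], and [MW13, §§3.3–3.4] for arbitrary stable curves.

Fact (R2) is the description of Li's obstruction theory from which Holmes's proof also starts. What has to be proved is that $\alpha$ satisfies the hypotheses of Lemma 1.

### The comparison

**Lemma 3.** *The morphism $\alpha\colon W\to J$ is proper.*

The device of replacing a line bundle by a map to projective space is borrowed from [JPPZ, BHPSS].

*Proof.* Cover $J$ by étale maps $U\to J$, with $U$ affine and connected, each given by a line bundle $F_0$ on $C_U$. Write $F_0=F_1\otimes F_2^{-1}$ with $F_1$ and $F_2$ globally generated. This gives a map
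$$\phi\colon C_U\to V=\mathbb P^r\times\mathbb P^r\quad\text{with}\quad \phi^*H=F_0,\qquad H=\mathcal O(1,-1).$$
Since $C_U$ is a stable curve, $\phi$ is a stable map. It defines a morphism $U\to\overline{\mathcal M}_{g,n}(V,\beta)$. We claim that
$$W\times_JU\;\cong\;R_V\times_{\overline{\mathcal M}_{g,n}(V,\beta)}U. \tag{1}$$
We check that, over $T\to U$, both sides parametrise a prestable curve with stabilisation $c\colon C'\to C_T$, together with a rubber section of $c^*F_0$.

On the right, a map $\psi$ stabilises to $\phi$ exactly when $\psi=\phi\circ c$. In that case $\psi^*H=c^*F_0$.

On the left, $F$ and $F_0$ define the same point of $J$ exactly when $F=c^*F_0\otimes Q$ for a line bundle $Q$ on $T$, namely the pushforward of $F\otimes c^*F_0^{-1}$. Then $P(F)=P'(c^*F_0)$, where $P'=P(Q)$. Giving $Q$ and a chain $P$ with $T_0P$ trivialised is the same as giving an arbitrary chain $P'$, since $Q=T_0P'$.

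Finally, stable curves and stable maps have finite automorphism groups. So on either side, stability means that there are finitely many automorphisms over $C_T$ in each geometric fibre. This proves (1).

By (R1), $R_V$ is proper over the separated stack $\overline{\mathcal M}_{g,n}(V,\beta)$. Hence $W\times_JU\to U$ is proper. ∎

Where $C'$ and $P$ are smooth, $f$ is simply a rational section of $F$ with divisor $-\sum a_ip_i$. This open substack of $W$ is therefore $M$, and on it $\alpha=\sigma$. The next lemma is known (compare [CMW, Proposition 3.4]); we include a direct proof.

**Lemma 4.** *$M$ is dense in $W$.*

*Proof.* Take a $\mathbb C$-point $f\colon C'\to[P/\mathbb G_m]$ of $W$. At each node of $C'$ over a node of $P$, choose coordinates in which $f$ is $u=x^\mu$, $u'=y^\mu$. Let $m>0$ be a common multiple of these contact orders.

Deform $P$ over $\mathbb C[[s]]$ so that every node becomes $uu'=s^m$. Deform the pointed curve $C'$ so that a node of contact order $\mu$ becomes $xy=s^{m/\mu}$, and every other node becomes $xy=s$. This is possible because the deformations of the nodes of a curve can be prescribed freely.

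We extend $f$ modulo each power of $s$. Away from the finitely many points mapping to $0$, $\infty$ or a node, the extension exists and is unique, because there $[P/\mathbb G_m]$ is étale over the base. At the remaining points use the same monomials as before: $(x^\mu,y^\mu)$ at a node, and $x^{|a_i|}$ at $p_i=\{x=0\}$. These local extensions glue, by uniqueness away from those points.

The resulting compatible deformations define a map $\operatorname{Spec}\mathbb C[[s]]\to W$. At its generic point both $C'$ and $P$ are smooth. ∎

By Lemmas 3 and 4, Lemma 1 applies to $\alpha\colon W\to J$. So $[R]^{\rm vir}=z^![W]$ pushes forward to $z^![S]$. This completes the proof of Theorem A. ∎

## 4. An explicit good modification

We return to arbitrary $k$, over $\mathbb Z$ or a field. This section does not use the compactification $\overline J$.

Fix an integer $N$ that bounds the degree of $L$ on every subcurve of every geometric fibre of $C$. Since $\omega(\sum p_i)$ is ample on fibres, $N=|k|(2g-2+n)+\sum|a_i+k|$ will do.

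Take an étale chart $U\to B$ with a smooth map $(t_1,\dots,t_r)\colon U\to\mathbb A^r$ such that the boundary is $t_1\cdots t_r=0$. Consider the Laurent monomials $t^m$ with all $|m_i|\le N$. Let $U_N$ be the normalised closure of the graph of $(t^m)_m\colon U\dashrightarrow\prod_m\mathbb P^1$. It is the universal normal modification of $U$ with the following property:

$$\text{at every point, and whenever all } |m_i|\le N,\ \text{one of } t^m,\ t^{-m}\text{ is regular.}\tag{$*$}$$

Condition $(*)$ does not change if we permute the $t_i$, multiply them by units, or omit those that are units. So the $U_N$ glue to a representable modification $B_N\to B$. It is toroidal: its fan is the orthant $\mathbb R^r_{\ge0}$ cut along the hyperplanes $m^\perp$. We will show that $B_N$ is good.

### Twists

Let $O$ be the strict henselisation of $B$ at a geometric point, and let $K$ be its fraction field. A *test ring* is a normal noetherian local ring $A\subset K$ dominating $O$.

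Let $\Gamma$ be the dual graph of the closed fibre of $C_O$, with edge set $E$. Orient each edge $e$, from $e^-$ to $e^+$. Étale locally at the node $e$, the curve is $x_ey_e=t_e$, where $x_e$ is a coordinate on the branch $e^-$ and $y_e$ on the branch $e^+$. The $t_e$ are equations for the boundary branches. Let $d_v$ be the degree of $L$ on the component $C_v$.

For $w\in\mathbb Z^E$, and for $\gamma$ in $H_1(\Gamma,\mathbb Z)=\ker\partial$, put
$$(\partial w)_v=\sum_{e^+=v}w_e-\sum_{e^-=v}w_e,\qquad t^{\gamma w}=\prod_e t_e^{\gamma_ew_e}\in K^\times .$$
A *twist over $A$* is a vector $w\in\mathbb Z^E$ with $\partial w=d$ and $t^{\gamma w}\in A^\times$ for all $\gamma$. It suffices to check simple cycles $\gamma$, which have all $|\gamma_e|\le1$.

**Lemma 5.** *Let $A$ be a test ring.*

1. *If there is a twist over $A$, then $\sigma$ extends to $\operatorname{Spec}A$.*
2. *If $A$ is a discrete valuation ring and $\sigma$ extends to $\operatorname{Spec}A$, then there is a twist over $A$ with all $|w_e|\le N$.*
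3. *There is at most one twist over $A$.*

The divisor in (1) is the one Holmes uses in [H, Lemma 4.3]. The bound in (2) is the standard cut bound for acyclic flows.

*Proof.* (1) Since the $t^{\gamma w}$ are units, multiplying along paths gives elements $\rho_v\in K^\times$ with $\rho_{e^+}/\rho_{e^-}\in t_e^{w_e}A^\times$ for every $e$.

Let $\mathfrak p\subset A$ be a prime of height one. The dual graph of the fibre over $\mathfrak p$ is obtained from $\Gamma$ by contracting the edges with $t_e\notin\mathfrak p$. The function $v\mapsto\operatorname{ord}_{\mathfrak p}\rho_v$ is constant along these edges, so it assigns a multiplicity to each component of that fibre. Let $D$ be the resulting vertical Weil divisor on the normal scheme $C_A$.

At a smooth point of the closed fibre lying on $C_v$, the divisor $D$ has equation $\rho_v$. At the node $e$ it has equation
$$\rho_{e^-}x_e^{w_e}=\text{unit}\cdot\rho_{e^+}y_e^{-w_e}.$$
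Indeed, $x_e$ and $y_e$ are units where $t_e\neq0$. Where $t_e=0$, the function $x_e$ is generically a unit on the branch $e^-$, and $y_e$ on the branch $e^+$. So $D$ is Cartier along the closed fibre, hence everywhere.

Dividing these equations by $\rho_v$ and restricting to $C_v$ gives
$$\deg\mathcal O(D)|_{C_v}=-(\partial w)_v. \tag{2}$$
So far we have used only that the $t^{\gamma w}$ are units. Since $\partial w=d$, the line bundle $L(D)$ has multidegree zero, and it extends $\sigma$.

(2) As $O$ is strictly henselian, $C_A$ has a section, so the extension of $\sigma$ is represented by a line bundle. This bundle agrees with $L$ on the generic fibre. It is therefore $L(D)$ for a Cartier divisor $D=\sum h_vC_v$.

Put $\ell_e=\operatorname{ord}t_e>0$. The class group of the singularity $x_ey_e=t_e$ is $\mathbb Z/\ell_e$, generated by either branch, and the two branches sum to zero in it. Since $D$ is Cartier,
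$$w_e=(h_{e^+}-h_{e^-})/\ell_e$$
is an integer. For every cycle $\gamma$ we have $\operatorname{ord}t^{\gamma w}=\sum_e\gamma_e(h_{e^+}-h_{e^-})=0$. Thus $D$ is the divisor constructed above, with $\operatorname{ord}\rho_v=h_v$, and equation (2) gives $\partial w=d$.

Suppose $w_e\ne0$. Let $I$ be the set of vertices with $h_v\ge\max(h_{e^-},h_{e^+})$, and sum the equation $\partial w=d$ over $I$. Edges inside $I$ cancel. Each edge $e'$ joining $I$ to its complement contributes $|w_{e'}|$, and $e$ is such an edge. Hence $|w_e|\le\sum_{v\in I}d_v\le N$.

(3) If $w$ and $w'$ are twists, then $\gamma=w-w'$ is a cycle, and $t^{\gamma w}/t^{\gamma w'}=\prod t_e^{\gamma_e^2}$ is a unit. All the $t_e$ lie in the maximal ideal of $A$, so $\gamma=0$. ∎

**Proposition 6.** *The modification $B_N$ is good. Moreover, there is a twist over the local ring of every point in the closed fibre of $(B_N^\circ)_O$.*

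*Proof.* Put $X=B_N$, and let $G\subset X\times_BJ$ be the closure of the graph of $\sigma$. It is proper over $J$, and over $X^\circ$ it is the graph of $\sigma_X$. To prove that $X$ is good, it therefore suffices to show that $G$ maps into $X^\circ$.

Extensions of $\sigma$ are unique, so they descend along étale covers. Hence we may check this after base change to each $O$, at points $q$ of the closed fibre of $G_O$. We may assume $O\neq K$. The schemes $G_O$ and $X_O$ are integral and noetherian, with function field $K$.

Let $A$ be the local ring of $X_O$ at the image of $q$. Choose a discrete valuation ring $A'\subset K$ dominating the local ring of $q$ [EGA II, 7.1.7]. Then $A'$ dominates $A$, and $\sigma$ extends to $\operatorname{Spec}A'$. By Lemma 5(2), there is a twist $w$ over $A'$ with all $|w_e|\le N$.

Let $\gamma$ be a simple cycle. By $(*)$, one of $t^{\pm\gamma w}$ lies in $A$. It is a unit in $A'$, and $A\to A'$ is local, so it is a unit in $A$. Hence $w$ is a twist over $A$. By Lemma 5(1), $\sigma$ extends to $\operatorname{Spec}A$, and so to a neighbourhood of the image of $q$. This proves both claims. ∎

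With Lemma 2, this proves Theorem B(a), and gives a second proof of Theorem A(a) and (b).

## 5. Proof of Theorem B(b)

*Universal property.* A lift $T\to M^\lozenge$ gives an extension of $\sigma$ by composition with $M^\lozenge\to J$. Conversely, an extension $T\to J$ factors through $S$, since $T$ is reduced and a dense open substack of it maps to $\sigma(M)$. The finite morphism $T\times_SM^\lozenge\to T$ has a section over that open substack, and the section extends because $T$ is normal. The lift is unique because $M^\lozenge\to B$ is representable and separated.

*Toroidal structure.* Let $A$ be the local ring of a point in the closed fibre of $M^\lozenge_O$. We first find a twist over $A$, by a connectedness argument like the one in [H, §4].

By Proposition 6 and the universal property, there is a proper birational morphism $B_N^\circ\to M^\lozenge$. Let $Y$ be its base change to $\operatorname{Spec}A$. Since $A$ is normal, $\Gamma(Y,\mathcal O_Y)=A$, and the closed fibre $Y_0$ is connected by Zariski's theorem.

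Every point of $Y_0$ has exactly one twist, by Proposition 6 and Lemma 5(3). Being a twist is an open condition, so a single $w$ is a twist at all points of $Y_0$. The functions $t^{\gamma w}$ are then units on a neighbourhood of $Y_0$, and by properness this neighbourhood is all of $Y$. Hence $w$ is a twist over $A$.

Let $U_w$ be the normalisation of $\operatorname{Spec}O[t^{\gamma w}:\gamma\in H_1(\Gamma,\mathbb Z)]$. It is pulled back from the affine toric variety over $\mathbb A^E$ with cone
$$\Big\{\ell\in\mathbb R^E_{\ge0}:\ \sum_e\gamma_ew_e\ell_e=0\text{ for all }\gamma\Big\}.$$
The ring $A$ dominates a local ring $A'$ of $U_w$, and $w$ is a twist over $A'$. By Lemma 5(1) and the universal property, $A'$ in turn dominates a local ring of $M^\lozenge_O$. As $M^\lozenge_O$ is separated, that ring is $A$. So $A=A'$, and $M^\lozenge_O$ is isomorphic to $U_w$ near the given point. Spreading out from $O$ to an étale chart of $B$ shows that $M^\lozenge$ is toroidal. ∎

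In particular $M^\lozenge$ is locally desingularisable, so it is Holmes's universal object. In [H, §6], parts (a) and (b) of Theorem A are stated for modifications dominating a compactification of a proper birational model of $M^\lozenge$. Every such compactification is good, because $M^\lozenge\to J$ is finite. So Lemma 2 gives those statements too.
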